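\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\ai}{\sqrt{-1}}
\newcommand{\del}{{\partial}}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\triv}{\mathbb{I}_X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Uniform H\"ormander estimates for flat line bundles via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}
We give a short proof of the theorem of Hashimoto and Koike on uniform $L^2$-estimates for the $\delbar$-equation in flat line bundles over a compact K\"ahler manifold. Its only analytic ingredients are Stokes' theorem and the Poincar\'e inequality on a Euclidean ball. We also recover their estimate for $(p,0)$-forms on Ricci-flat manifolds, as well as Ueda's lemma. An appendix removes the K\"ahler hypothesis from the main estimate.
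\vskip3mm

\tableofcontents

\section{Introduction}

H\"ormander's method solves the $\delbar$-equation with an $L^2$-bound that comes from positivity of curvature. A flat line bundle has no curvature to offer, and the bound has to come from its monodromy instead. In particular, the bound must degenerate as the bundle approaches the trivial one. Ueda \cite[Lemma 4]{Ueda} controlled this degeneration for the \v{C}ech coboundary operator, and Hashimoto and Koike \cite{HK} did so for $\delbar$.

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. We write $\mathcal{P}(X)$ for the group of holomorphic line bundles that carry a flat Hermitian metric, and $\triv$ for the trivial bundle. The identity component of $\mathcal{P}(X)$ is the torus ${\rm Pic}^0(X)$. Let $\dist$ be any bounded distance on $\mathcal{P}(X)$ whose restriction to ${\rm Pic}^0(X)$ is Euclidean, such as the one used in \cite{HK}. Our purpose is to give a simple proof of the following result.

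\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{thm:1}
For every compact K\"ahler manifold $(X,g)$ there is a constant $K>0$ with the following property. Let $F\in\mathcal{P}(X)\setminus\{\triv\}$ be equipped with a flat metric, and let $v\in A^{0,1}(X,F)$ be $\delbar$-closed with $[v]=0$ in $H^{0,1}(X,F)$. Then $\delbar u=v$ has exactly one smooth solution $u$, and
\[
\|u\|\leq \frac{K}{\dist(\triv,F)}\,\|v\|.
\]
\end{theorem}

The other two results in the introduction of \cite{HK} follow with little extra work.

\begin{theorem}[{\cite[Theorem 1.2]{HK}}]\label{thm:2}
Suppose in addition that $g$ is Ricci-flat, and let $0\leq p\leq n$. There are a neighbourhood $B\subset\mathcal{P}(X)$ of $\triv$ and a constant $K>0$ with the following property. If $F\in B\setminus\{\triv\}$ and $v\in A^{p,1}(X,F)$ is $\delbar$-closed with $[v]=0$ in $H^{p,1}(X,F)$, then $\delbar u=v$ has exactly one solution $u\in A^{p,0}(X,F)$, and $\|u\|\leq K\|v\|/\dist(\triv,F)$. In particular, $H^{p,0}(X,F)=0$ for these $F$.
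\end{theorem}

\begin{corollary}[Ueda's lemma {\cite[Lemma 4]{Ueda}}]\label{cor:ueda}
For every finite open cover $\{U_j\}$ of $X$ there is a constant $K>0$ such that
\[
\dist(\triv,F)\cdot\max_j\sup_{U_j}|f_j|\leq K\cdot\max_{j,k}\sup_{U_j\cap U_k}|f_j-f_k|
\]
for all $F\in\mathcal{P}(X)\setminus\{\triv\}$ and all holomorphic sections $f_j$ of $F|_{U_j}$.
\end{corollary}

We know of two earlier proofs of Theorem \ref{thm:1}. The original one uses the Albanese map to write $\delbar$ as a perturbed operator on the trivial bundle, estimates its lowest eigenvalue for small perturbations, and reaches the rest of $\mathcal{P}(X)$ by semicontinuity. The second, by Hashimoto, Koike and Matsumura \cite{HKM}, is much shorter and applies to all compact complex manifolds. It solves the equation locally by H\"ormander's theorem and then invokes Ueda's lemma, which supplies the uniformity in $F$. That lemma needs a proof of its own: see \cite{Ueda}, or \cite[\S 8.3]{KU} for a later argument of Ueda based on the Schwarz--Pick lemma.

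The proof below needs neither perturbation theory, nor an existence theorem for $\delbar$, nor Ueda's lemma. A section $u$ of $F$ is a function $f$ on the universal cover with $f\circ\gamma=\rho(\gamma)f$, where $\rho$ is the monodromy of $F$. On a fixed compact set, $f$ differs from a constant by $O(\|\nabla u\|)$ in $L^2$. Constants cancel in $f\circ\gamma-f=(\rho(\gamma)-1)f$, so
\begin{equation}\label{eq:idea}
|\rho(\gamma)-1|\cdot\|u\|\leq C\|\nabla u\|
\end{equation}
for $\gamma$ in a fixed finite set. Stokes' theorem then gives $\|\nabla u\|^2=2\|\delbar u\|^2$.

Neither of these two facts is new. The second is the simplest case of the Bochner--Kodaira--Nakano identity. The first is the rank one case of Sunada's lower bound for the spectrum of a twisted Laplacian \cite{Sunada}. Related results are due to Brooks \cite{Brooks}, to Ballmann, Br\"uning and Carron \cite{BBC}, who use Moser iteration, and to Mantuano \cite{Mantuano}, who uses discretisation. Comparing averages over neighbouring balls, as we do, is also a standard device in that subject. Our contribution is the observation that Theorem \ref{thm:1} reduces to these two facts, each of which we prove directly in a few lines.

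\vskip3mm
{\bf Organisation of the paper. }
Three elementary lemmas are proved in \S\ref{sec:prelim}. The proof of Theorem \ref{thm:1} is complete at the end of \S\ref{sec:pf1}, and the rest of \S\ref{sec:proofs} treats Theorem \ref{thm:2} and Corollary \ref{cor:ueda}. The examples in \S\ref{sec:ex} show that the two theorems cannot be improved in certain directions. The appendix recovers the non-K\"ahler theorem of \cite{HKM} without using Ueda's lemma.

\vskip3mm
{\bf Notation. }
\begin{itemize}
\item $A^{p,q}(X,F)$ is the space of smooth $(p,q)$-forms with values in $F$, and $\nabla$ is the Chern connection.
\item $\omega$ is the K\"ahler form and $dV=\omega^n/n!$. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$-norms over $X$.
\item $\pi\colon\widetilde X\to X$ is the universal cover, with the pulled-back metric, and $\Gamma$ is its deck group. The $L^2$-norm over a subset $A\subset\widetilde X$ is $\|\cdot\|_A$.
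\item Constants denoted by $C$ may change from line to line. They never depend on the flat bundle or on the section.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Flat line bundles and their monodromy}\label{sec:flat}

A character $\rho\colon\Gamma\to{\rm U}(1)$ defines a flat line bundle $F_\rho=(\widetilde X\times\mathbb{C})/\Gamma$. Every holomorphic line bundle with a flat metric is isometrically isomorphic to some $F_\rho$ \cite[Proposition 1.4.21]{Kob}. A smooth section $u$ of $F_\rho$ is the same thing as a smooth function $f\colon\widetilde X\to\mathbb{C}$ with
\[
f\circ\gamma=\rho(\gamma)f\qquad(\gamma\in\Gamma).
\]
We call $f$ the \emph{lift} of $u$. The functions $|u|$, $|\nabla u|$, $|\delbar u|$ pull back to $|f|$, $|df|$, $|\delbar f|$.

Write the abelianisation of $\Gamma$ as $H_1(X,\mathbb{Z})=\mathbb{Z}^b\oplus T$ with $T$ finite. Let $S\subset\Gamma$ consist of representatives $\gamma_1,\dots,\gamma_b$ of a basis of $\mathbb{Z}^b$, together with a representative of each element of $T$. Let $a_1,\dots,a_b$ be the basis of ${\rm Hom}(\Gamma,\mathbb{R})=H^1(X,\mathbb{R})$ with $a_j(\gamma_k)=\delta_{jk}$. For $t\in\mathbb{R}^b$ put
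\[
\rho_t:=\exp\Big(2\pi\ai\sum_j t_ja_j\Big),\qquad |t|:=\max_j|t_j|.
\]
By naturality of the exponential sequence, $t\mapsto F_{\rho_t}$ is, up to a sign convention, the composite
\begin{equation}\label{eq:exp}
\mathbb{R}^b\cong H^1(X,\mathbb{R})\longrightarrow H^1(X,\mathcal{O}_X)\longrightarrow H^1(X,\mathcal{O}_X)/H^1(X,\mathbb{Z})={\rm Pic}^0(X).
\end{equation}
The first arrow is $\mathbb{R}$-linear, and a Euclidean distance on ${\rm Pic}^0(X)$ is by definition induced by a Euclidean norm on $H^1(X,\mathcal{O}_X)$. Hence
\begin{equation}\label{eq:lip}
\dist(\triv,F_{\rho_t})\leq C|t|.
\end{equation}

\begin{lemma}\label{lem:dist}
There is a constant $C_0$ such that $\dist(\triv,F_\rho)\leq C_0\max_{\gamma\in S}|\rho(\gamma)-1|$ for all $\rho$.
\end{lemma}

\begin{proof}
As $\dist$ is bounded, we may assume that the maximum is less than $1$. Then $\rho(T)$ is a subgroup of ${\rm U}(1)$ contained in $\{{\rm Re}\,z>0\}$, so it is trivial. Thus $\rho=\rho_t$ for some $t$ with $|t|\leq1/2$. Now $|\rho(\gamma_j)-1|=2\sin(\pi|t_j|)\geq4|t_j|$, and \eqref{eq:lip} applies.
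\end{proof}

\subsection{The Poincar\'e inequality}

By a \emph{ball} we mean an open subset of $\widetilde X$ on which $\pi$ is injective and which is mapped onto a Euclidean ball by a chart defined near its closure. Averages over a ball are taken in its chart. Fix a ball $B_0$, and let $c(f)$ be the average of $f$ over $B_0$.

\begin{lemma}\label{lem:poincare}
For each compact set $A\subset\widetilde X$ there is a constant $C_A$ such that
\[
\|f-c(f)\|_A\leq C_A\|\nabla u\|
\]
for every $\rho$ and every smooth section $u$ of $F_\rho$ with lift $f$.
\end{lemma}

\begin{proof}
Choose balls $B_1,\dots,B_m$ so that $B_0\cup\dots\cup B_m$ is connected and contains $A$, and let $c_i$ be the average of $f$ over $B_i$. On $B_i$ the metric is comparable to the Euclidean one. The Poincar\'e inequality on a Euclidean ball \cite[(7.45)]{GT} and the injectivity of $\pi|_{B_i}$ therefore give
\[
\|f-c_i\|_{B_i}\leq C\|df\|_{B_i}\leq C\|\nabla u\|.
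\]
If $B_i$ meets $B_j$, then
\[
{\rm Vol}(B_i\cap B_j)^{1/2}\,|c_i-c_j|\leq\|f-c_i\|_{B_i}+\|f-c_j\|_{B_j}\leq C\|\nabla u\|.
\]
By connectedness, $|c_i-c_0|\leq C\|\nabla u\|$ for all $i$. Hence $\|f-c_0\|_{B_i}\leq C\|\nabla u\|$, and we sum over $i$.
\end{proof}

\subsection{An integration by parts}

\begin{lemma}\label{lem:stokes}
Every smooth section $u$ of $F_\rho$ satisfies $\|\nabla u\|^2=2\|\delbar u\|^2$.
\end{lemma}

\begin{proof}
Let $f$ be the lift of $u$. Since $|\rho|=1$, the form $f\,d\overline f$ is $\Gamma$-invariant and descends to $X$. As $d\omega=0$,
\[
d\big(\ai\,f\,d\overline f\wedge\omega^{n-1}\big)
=\ai\,\big(\del f\wedge\overline{\del f}-\overline{\delbar f}\wedge\delbar f\big)\wedge\omega^{n-1}
=(n-1)!\,\big(|\del f|^2-|\delbar f|^2\big)\,dV.
\]
The integral over $X$ vanishes by Stokes' theorem, and $|df|^2=|\del f|^2+|\delbar f|^2$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

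\subsection{Outline of proof}

In both theorems, the hypothesis $[v]=0$ says that a smooth solution of $\delbar u=v$ exists. It is therefore enough to prove
\begin{equation}\label{eq:main}
\dist(\triv,F)\cdot\|u\|\leq K\|\delbar u\|\qquad(u\in A^{p,0}(X,F)),
\end{equation}
for $p=0$ and all $F$ in the first case, and for $F\in B$ in the second. Indeed, when $F\neq\triv$, this inequality bounds the solution and also shows that $\delbar$ is injective on $A^{p,0}(X,F)$.

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

Fix a compact set $D\subset\widetilde X$ with $\pi(D)=X$, and put $A:=D\cup\bigcup_{\gamma\in S}\gamma D$. Let $u$ be a smooth section of $F=F_\rho$ with lift $f$. Each $\gamma\in S$ is an isometry of $\widetilde X$, so Lemma \ref{lem:poincare} gives
\begin{equation}\label{eq:key}
|\rho(\gamma)-1|\cdot\|u\|\leq\|f\circ\gamma-f\|_D\leq\|f-c(f)\|_{\gamma D}+\|f-c(f)\|_D\leq2C_A\|\nabla u\|.
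\end{equation}
Taking the maximum over $\gamma\in S$ and using Lemma \ref{lem:dist}, we obtain
\begin{equation}\label{eq:nabla}
\dist(\triv,F)\cdot\|u\|\leq2C_0C_A\|\nabla u\|.
\end{equation}
By Lemma \ref{lem:stokes}, this is \eqref{eq:main} with $K=2\sqrt2\,C_0C_A$. \qed

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

Regard $u\in A^{p,0}(X,F)$ as a section of $E\otimes F$, where $E:=\Omega_X^p$, and let $\Theta$ be the curvature of $E\otimes F$. Ricci-flatness of the K\"ahler metric means that $\Theta_{T_X}\wedge\omega^{n-1}=0$. Since $\Theta$ is obtained from $\Theta_{T_X}$ by a linear map on endomorphisms, $\Theta\wedge\omega^{n-1}=0$ as well. Let $\{\cdot,\cdot\}$ be the sesquilinear pairing of bundle-valued forms. From $d\{u,\nabla u\}=\{\nabla u,\nabla u\}+\{u,\Theta u\}$ we get, as in Lemma \ref{lem:stokes},
\[
d\big(\ai\,\{u,\nabla u\}\wedge\omega^{n-1}\big)=(n-1)!\,\big(|\nabla^{1,0}u|^2-|\delbar u|^2\big)\,dV.
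\]
Thus $\|\nabla u\|^2=2\|\delbar u\|^2$, and it remains to prove $\dist(\triv,F)\|u\|\leq C\|\nabla u\|$ for $F$ near $\triv$.

We split off the parallel sections of $E$, as in \cite{BBC}. They have constant inner products, so they have a basis $\beta_1,\dots,\beta_r$ which is orthonormal at every point. The orthogonal complement $E'\subset E$ of the $\beta_i$ is preserved by $\nabla$ and has no non-zero parallel section. Write $u=\sum_i\beta_i\otimes u_i+u'$, where the $u_i$ are sections of $F$ and $u'$ is a section of $E'\otimes F$. Then
\[
\|u\|^2=\sum_i\|u_i\|^2+\|u'\|^2,\qquad \|\nabla u\|^2=\sum_i\|\nabla u_i\|^2+\|\nabla u'\|^2.
\]
Each $u_i$ satisfies \eqref{eq:nabla}. As $\dist$ is bounded, it suffices to show that $\|u'\|\leq C\|\nabla u'\|$.

The elliptic operator $\nabla^*\nabla$ on $E'$ has trivial kernel, so there is $\mu>0$ with $\|\nabla w\|\geq\mu\|w\|$ for all smooth sections $w$ of $E'$. By de Rham's theorem there are smooth real functions $\varphi_j$ on $\widetilde X$ with $\varphi_j\circ\gamma=\varphi_j+a_j(\gamma)$. The function $\exp(2\pi\ai\sum_jt_j\varphi_j)$ is the lift of a section $\sigma_t$ of $F_{\rho_t}$, which is the unit frame used in \cite{HK} when the $d\varphi_j$ are harmonic. Since the $d\varphi_j$ descend to $X$,
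\begin{equation}\label{eq:sigma}
|\sigma_t|=1,\qquad|\nabla\sigma_t|\leq C_1|t|
\end{equation}
for some $C_1>0$. Put $B:=\{F_{\rho_t}\mid |t|<\mu/(2C_1)\}$. This is a neighbourhood of $\triv$, because the first arrow in \eqref{eq:exp} is an isomorphism by the Hodge decomposition. For $F=F_{\rho_t}$ with $|t|<\mu/(2C_1)$, write $u'=w\otimes\sigma_t$. Then
\[
\|\nabla u'\|\geq\|\nabla w\|-C_1|t|\,\|w\|\geq\frac{\mu}{2}\|w\|=\frac{\mu}{2}\|u'\|.
\]
This proves \eqref{eq:main} for $F\in B$. \qed

\subsection{Proof of Corollary \ref{cor:ueda}}

This is the usual \v{C}ech--Dolbeault argument, as in \cite[\S 2.3]{HK}. Put $\delta:=\dist(\triv,F)$ and $M:=\max_{j,k}\sup_{U_j\cap U_k}|f_j-f_k|$, which we may assume to be finite. Fix a partition of unity $\{\chi_j\}$ with ${\rm supp}\,\chi_j\Subset U_j$, and set $u:=\sum_k\chi_kf_k$. On $U_j$ we have $u-f_j=\sum_k\chi_k(f_k-f_j)$, whence $|u-f_j|\leq M$ and $|\delbar u|\leq CM$. By \eqref{eq:main} and the boundedness of $\dist$, it follows that $\delta\|f_j\|_{L^2(U_j)}\leq CM$. The function $|f_j|^2$ is plurisubharmonic, so the mean value inequality gives $\delta|f_j|\leq CM$ on ${\rm supp}\,\chi_j$. Hence $\delta|u|\leq CM$ on $X$, and finally $\delta|f_j|\leq\delta|u|+\delta M\leq CM$ on all of $U_j$. \qed

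\section{Examples}\label{sec:ex}

\subsection{The order of the blow-up}

Suppose that $b>0$. The map \eqref{eq:exp} is a linear isomorphism followed by a covering, so $|t|\leq C\,\dist(\triv,F_{\rho_t})$ for small $t$. By \eqref{eq:sigma},
\[
\|\delbar\sigma_t\|\leq C\,\dist(\triv,F_{\rho_t})\,\|\sigma_t\|.
\]
Thus the factor $1/\dist(\triv,F)$ in Theorem \ref{thm:1} has the optimal order.

\subsection{The size of the neighbourhood $B$}

It is asked in \cite[\S 4.2.2]{HK} whether one can always take $B={\rm Pic}^0(X)$ in Theorem \ref{thm:2}. A hyperelliptic surface, the type of example considered there, shows that one cannot. Let $X=\mathbb{C}^2/\Gamma$ with the Euclidean metric, where $\Gamma$ consists of the maps
\[
(z,w)\mapsto\Big(z+\frac m2+k\ai,\ (-1)^mw+\lambda\Big)\qquad(m,k\in\mathbb{Z},\ \lambda\in\mathbb{Z}[\ai]).
\]
The character $\rho:=(-1)^m$ is of the form $\rho_t$, since $m/2$ is a homomorphism $\Gamma\to\mathbb{R}$. Hence $F_\rho\in{\rm Pic}^0(X)$. By \eqref{eq:key} and Lemma \ref{lem:stokes}, $F_\rho$ has no non-zero holomorphic section, so $F_\rho\neq\triv$. However, $dw$ and $dz\wedge dw$ define non-zero elements of $H^{1,0}(X,F_\rho)$ and $H^{2,0}(X,F_\rho)$.

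\appendix

\section{Removing the K\"ahler hypothesis}

Nothing in this appendix is used above. Let $(X,g)$ be any connected compact Hermitian manifold. Then $\mathcal{P}(X)\cong{\rm Hom}(\Gamma,{\rm U}(1))$, and one takes for $\dist$ a bounded distance which is Euclidean on the identity component $\{\rho_t\}\cong\mathbb{R}^b/\mathbb{Z}^b$ (see \cite[\S 2.4]{Koike}). Now \eqref{eq:lip} holds by definition, so Lemmas \ref{lem:dist} and \ref{lem:poincare} and the inequality \eqref{eq:nabla} remain valid. To obtain Theorem \ref{thm:1} and Corollary \ref{cor:ueda} in this generality, which are the results of \cite{HKM} and \cite{Ueda}, we only need a substitute for Lemma \ref{lem:stokes}. Its proof is in the spirit of the normal family arguments of Kodaira--Spencer \cite{KS} and Ueda \cite{Ueda}.

\begin{proposition}
There is a constant $C$ such that $\|\nabla u\|\leq C\|\delbar u\|$ for every $\rho$ and every smooth section $u$ of $F_\rho$.
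\end{proposition}

\begin{proof}
Otherwise there are sections $u_k$ of flat bundles, with lifts $f_k$, such that $\|\nabla u_k\|=1$ and $\|\delbar u_k\|\to0$. Multiplying by constants of modulus one, we may assume that $c_k:=c(f_k)\geq0$. By Lemma \ref{lem:poincare}, the functions $\psi_k:=f_k-c_k$ are bounded in $W^{1,2}_{\rm loc}(\widetilde X)$. Using Rellich's theorem, we pass to a subsequence along which $\psi_k\to\psi$ in $L^2_{\rm loc}$ and almost everywhere, and $c_k\to c\in[0,\infty]$. The limit $\psi$ is holomorphic because $\delbar\psi_k\to0$ in $L^2_{\rm loc}$.

The computation in Lemma \ref{lem:stokes} shows that $\int|d\varphi|^2=2\int|\delbar\varphi|^2$ for compactly supported smooth functions $\varphi$ on $\mathbb{C}^n$. Applying this in holomorphic charts to $\chi\cdot(\psi_k-\psi)$, with $\chi$ a cut-off function, we find that $d\psi_k\to d\psi$ in $L^2_{\rm loc}$. Hence $\|d\psi\|_D\geq1$ for $D$ as in \S\ref{sec:pf1}, and $\psi$ is not constant.

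On the other hand, the functions $|f_k|-c_k=|c_k+\psi_k|-c_k$ are $\Gamma$-invariant. They converge almost everywhere to $|c+\psi|-c$ if $c<\infty$, and to ${\rm Re}\,\psi$ if $c=\infty$. In either case the limit is continuous and $\Gamma$-invariant, so it attains a maximum on $\widetilde X$. By the maximum principle $\psi$ is constant, a contradiction.
\end{proof}

\end{document}
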